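\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\spn}{\operatorname{span}}

\begin{document}

\title{Mass Relations at the LHC\\ --How Many Events Give a Unique Spectrum--}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The mass relation method determines sparticle masses by imposing common mass shell conditions on several events. The number of events needed has been estimated by counting equations, and false solutions have been studied by simulation. For exact kinematics, we find the rank of these conditions for any sample of decay chains, and we prove that one redundant condition in a chain makes its solution unique. The results hold for every mass spectrum. Even with unknown jet and lepton assignments and with backgrounds, a false spectrum fits at most five gluino cascades, or two squark pair events. The number five cannot be lowered.
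\end{abstract}

\section{Introduction}

If supersymmetric (SUSY) particles are found at the LHC, their masses will be our first information on SUSY breaking and on the dark matter. When R parity is conserved, each cascade ends in a lightest SUSY particle (LSP) which leaves the detector. The masses must then be inferred from the visible momenta and the missing transverse momentum.

The mass relation method \cite{NPT,KNP,Nojiri} does this by requiring that different events share the same masses. Its standard example is
\begin{equation}
\tilde g\to\tilde b\,b\to\tilde\chi^0_2\,bb\to\tilde\ell\,bb\ell\to\tilde\chi^0_1\,bb\ell\ell .
\label{gluino}
\end{equation}
An event has five mass shell conditions and four unknown momentum components, so Refs.~\cite{KNP,Nojiri} expected five events to give a discrete set of spectra. Their analysis took the three lighter masses as input, and chose among the solutions by hand or with an approximate likelihood.

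Cheng et al.\ extended the method to both chains of an event \cite{CEGHM,CGHM}. They found eight complex solutions for two squark pair events, of which about two are physical on average. General counting formulas were given in \cite{CGHM,BKMP}, and fits to many events in \cite{Webber,NSW}. The algebraic structure of the solutions was studied in \cite{GSW}, and \cite{review} reviews the subject. To our knowledge the following problems have remained.
\begin{itemize}
\item The number of events is obtained by subtracting unknowns from equations. The equations have not been shown to be independent, and sometimes they are not.
\item False solutions are seen to disappear in simulations at selected model points. It has not been shown how many events remove them, or whether some spectra have exact duplicates, as happens in the endpoint method \cite{BMP}.
\item Wrong assignments, backgrounds and a second sbottom give further solutions, for which no bound is known.
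\end{itemize}

We treat these problems for on-shell particles and exactly measured momenta. Section 2 replaces the counting by a necessary and sufficient rule, valid for any number of chains and any pattern of equal or known masses. Section 3 gives a criterion for uniqueness in the same generality. It then allows unknown assignments and backgrounds for the basic topologies.

Several ideas come from other fields. The union of matroids was applied to the rigidity of frameworks by Whiteley \cite{Whiteley}. Redundancy and stresses were related to unique realizations of graphs in \cite{Hendrickson,Connelly,GHT}, and unlabeled data were treated in \cite{GTT}. The dimension count by which $M+1$ experiments identify $M$ distinguishable parameters is due to Sontag \cite{Sontag}. These works do not give the ranks or the distinguishability for decay chains, which we derive here.

\section{Counting the Mass Relations}

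\subsection{Decay chains and their phase space}

A chain with $n\ge1$ steps consists of the decays $X_i\to X_{i-1}+(\text{visible particle }i)$ for $i=n,\dots,1$, where $X_0$ is invisible. We call $X_0,\dots,X_n$ the \emph{lines} of the chain. Their momenta satisfy
\begin{equation}
P_0=k,\qquad P_i=P_{i-1}+p_i,\qquad P_i^2=m_i^2,\qquad p_i^2=\mu_i^2,
\label{shell}
\end{equation}
where the visible masses $\mu_i\geq0$ are known. A spectrum is \emph{physical} if $m_0>0$ and $m_i>m_{i-1}+\mu_i$.

An event $e$ contains $r_e$ chains. If its missing transverse momentum is used, the transverse part of the sum of its invisible momenta is fixed. We then let $T_e$ be the transverse plane, and otherwise we put $T_e=\{0\}$. We write $t_e=\dim T_e$.

A sample is a finite list of events, which may be of different types. Each line carries either a known mass or one of $M$ unknown masses, and a mass may appear in many chains. A \emph{physical solution} is a physical spectrum together with real invisible momenta of positive energy which satisfy all the conditions. We denote a trial solution by primes.

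Fix any physical true spectrum. The phase space of a chain can be built from the bottom. First $k$ is chosen on its mass shell. Then each $p_i$ is chosen on a sphere of nonzero radius in the rest frame of $P_{i-1}$. The product over all chains is a connected analytic manifold $\Omega$.

``Almost every sample'' refers to Lebesgue measure on $\Omega$. Such a statement holds with probability one whenever the sample has a density, whatever the spins, couplings and cuts. A density requires that the chains recoil against some radiation, as they do at a hadron collider.

Almost every sample is in \emph{general position}, in the following sense.
\begin{enumerate}
\item[(a)] Up to four lines of one chain are always linearly independent, and so are up to four visible momenta of one event.
\item[(b)] The span of two lines of a chain meets the transverse plane only in $0$. Two spans of three lines, from different chains, share no nonzero transverse vector. No line has zero transverse momentum.
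\end{enumerate}
Each condition says that an analytic function is nonzero, so one example is enough. For (a), the sphere on which a new $P_i$ or $p_i$ moves spans $\mathbb R^4$, so the new vector can avoid any proper subspace. For (b), Lorentz transformations of the separate chains bring a span of two lines to the $(t,z)$ plane, and the normals of two spans of three lines to the $x$ and $y$ axes.

All our sets are semialgebraic, that is, described by polynomial equations and inequalities. We use three standard facts about them \cite{BCR,vdD}.
\begin{enumerate}
\item[(S1)] If a semialgebraic condition can be solved for a set of samples of positive measure, a solution can be chosen smoothly on some open set of samples.
\item[(S2)] Projection does not raise the dimension of a set. The dimension is at most that of the projection plus the largest dimension of a fibre.
\item[(S3)] A semialgebraic set has finitely many connected components.
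\end{enumerate}

\subsection{The counting rule}

Let $L$ be the set of all lines in the sample, and let $y_\ell$ be the squared mass of the line $\ell$. The variations $\dot k$ of the invisible momenta which preserve the missing transverse momenta form a space of dimension $d=\sum_e(4r_e-t_e)$. The Jacobian of the mass shell conditions has $d+M$ columns, and one row
\begin{equation}
2P_\ell\cdot\dot k_c-\dot y_\ell
\label{row}
\end{equation}
for each line $\ell$ of each chain $c$. Here $\dot y_\ell=0$ for a known mass.

Let $A\subset L$ contain $a_c$ lines of the chain $c$. Let $\sigma(A)$ be the number of different unknown masses in $A$, and define
\begin{equation}
\rho(A)=\sum_e\min\Big\{4r_e-t_e,\ \sum_{c\in e}\min(4,a_c)\Big\}.
\label{rho}
\end{equation}
Both are matroid rank functions, since $\rho$ is obtained from uniform matroids by direct sums and truncations. The matroid union theorem \cite{Oxley} states that, for any two such functions,
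\begin{equation}
R(A)\equiv\max_{I\subset A}\big[\rho(I)+\sigma(A\setminus I)\big]
=\min_{B\subset A}\big[|A\setminus B|+\rho(B)+\sigma(B)\big].
\label{union}
\end{equation}
We say that a set of lines $\Delta$ \emph{can be dropped} if $\rho(L\setminus\Delta)=\rho(L)$.

\begin{theorem}\label{count}
The rows $A$ have rank at most $R(A)$ for any momenta. For every physical spectrum and almost every sample, their rank at the true momenta is exactly $R(A)$. The spectra of the solutions near the true one form a manifold of dimension $M+\rho(L)-R(L)$. This dimension is zero if and only if
\begin{quote}
$(*)$ some set consisting of one line for each unknown mass can be dropped.
\end{quote}
\end{theorem}

The main point is to reach the rank $R(A)$ with the masses held fixed. We go to complex momenta much larger than all masses, where the lines can be rescaled independently. In coordinates $(t,x,y,z)$ put
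\[
\eta_1=(1,1,0,0),\quad \eta_2=(0,0,i,1),\quad \eta_3=(1,-1,0,0),\quad \eta_4=(0,0,-i,1).
\]
These null vectors form a basis, and $\eta_j\cdot\eta_{j+1}=0$ with $\eta_5\equiv\eta_1$.

\begin{lemma}\label{null}
In each chain give $a\le4$ chosen lines the momenta $\eta_1,\dots,\eta_a$ in order, possibly rotated together about the beam axis. Give all other lines zero momentum. Any homogeneous polynomial $H$ in the $P_\ell$ which vanishes on $\Omega$ vanishes at this configuration.
\end{lemma}

\begin{proof}
The complex solutions of Eq.~(\ref{shell}) are built from a complex mass shell and complex spheres of nonzero radius. They form a connected complex manifold $V$, in which $\Omega$ is an open part of the real points. A polynomial which vanishes on an open subset of $\Omega$ therefore vanishes on $V$. By homogeneity, $H$ also vanishes on the solutions of
\[
P_i^2=\epsilon^2m_i^2,\qquad 2P_i\cdot P_{i-1}=\epsilon^2(m_i^2+m_{i-1}^2-\mu_i^2)
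\]
for every $\epsilon\ne0$.

Take a solution for $\epsilon=0$ in which neighbouring lines are linearly independent. The two equations with index $i$ have the independent gradients $P_i$ and $P_{i-1}$ with respect to $P_i$, and they do not contain higher lines. The system thus has full rank. By the implicit function theorem the solution is a limit of solutions with $\epsilon\ne0$, so $H$ vanishes there.

We obtain such a solution as follows. Put the $\eta_j$ on the chosen lines. Between the $j$th chosen line and the next one, or the end of the chain, put vectors of the totally null plane $\spn(\eta_j,\eta_{j+1})$, with no two neighbours parallel. Below the first chosen line, or everywhere if $a=0$, use $\spn(\eta_1,\eta_2)$. The equations for $\epsilon=0$ are preserved when each line is rescaled separately, so we may send the unchosen lines to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
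For $B\subset A$, the $\dot k$ parts of the rows $B$ have rank at most $\rho(B)$, and their $\dot y$ parts have rank $\sigma(B)$. The rank of $A$ is thus at most $|A\setminus B|+\rho(B)+\sigma(B)$, which gives the upper bound.

Choose $I$ attaining the maximum in Eq.~(\ref{union}), with $|I|=\rho(I)$. Its numbers of lines satisfy $a_c\le4$, and $\sum_{c\in e}(4-a_c)\ge t_e$ in each event. Take the configuration of Lemma \ref{null} with $I$ as the chosen lines. A linear dependence among the $\dot k$ parts of these rows means that
\[
\sum_{\ell\in I\cap c}\omega_\ell P_\ell=\tau_e\in T_e
\]
for every chain $c$ of the event $e$.

If $t_e=2$, either some chain has $a_c\le2$ or two chains have $a_c=3$. In the first case $\tau_e=0$, because $\spn(\eta_1,\eta_2)$ contains no nonzero transverse vector. In the second case, $\spn(\eta_1,\eta_2,\eta_3)$ meets the transverse plane in the $x$ axis. Rotating one of the two chains by $90^\circ$ again forces $\tau_e=0$. Hence $\omega=0$, and the $\dot k$ parts of the rows $I$ are independent.

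The rows $A\setminus I$ have no $\dot k$ part at this configuration, and they add $\sigma(A\setminus I)$ to the rank. Some minor of size $R(A)$ is therefore nonzero. It is homogeneous in the $P_\ell$, so by Lemma \ref{null} it does not vanish identically on $\Omega$. It is then nonzero almost everywhere.

The same result with $M=0$ shows that the $\dot k$ part of the full Jacobian has rank $\rho(L)$. Both ranks are maximal, and hence constant near the true solution. By the constant rank theorem, the nearby solutions form a manifold of dimension $d+M-R(L)$, whose fibres at fixed masses have dimension $d-\rho(L)$. The difference is $M+\rho(L)-R(L)$. By the first form of Eq.~(\ref{union}), it vanishes exactly when $(*)$ holds.
\end{proof}

The rule can differ from the usual count, which for two chains asks for $N(N_A-6)\ge M$ with $N$ events and $N_A$ lines per event \cite{CGHM}. Let one chain be (\ref{gluino}) and the other $\tilde q_R\to q\tilde\chi^0_1$. The count is met by six events. However, the $\tilde q_R$ line can never be dropped, so no number of events fixes its mass through the mass relations. Next let the masses in (\ref{gluino}) be known, and let the other chain have two steps and three unknown masses. The count is met by two events. Only one line of the short chain can be dropped in each event, so three are needed.

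\section{Uniqueness of the Mass Spectrum}

\subsection{The case with known assignments}

We call a line $\ell$ \emph{redundant} if $R(L\setminus\ell)=R(L)$. This is a combinatorial property. It holds in particular if $\ell$ can be dropped together with a set as in $(*)$ that does not contain it.

\begin{theorem}\label{unique}
For every physical spectrum and almost every sample, the following hold.
\begin{enumerate}
\item[(i)] In every chain containing a redundant line, all physical solutions have the true invisible momentum, and hence the true masses.
\item[(ii)] If $(*)$ holds, only finitely many physical spectra solve the sample.
\end{enumerate}
\end{theorem}

Another solution shifts all lines of a chain by the same vector, $P'_\ell=P_\ell+\delta_c$. In an event which uses the missing transverse momentum,
\begin{equation}
\sum_{c\in e}\delta_{c,T}=0 .
\label{met}
\end{equation}
We call a linear dependence among the rows (\ref{row}) at this solution a \emph{stress}. It is a set of numbers $\omega_\ell$ which satisfy
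\begin{equation}
\sum_{\ell\in c}\omega_\ell P'_\ell=\tau_e\in T_e\quad\text{for all }c\in e,
\label{stress}
\end{equation}
and which sum to zero over the lines of each unknown mass. The next lemma shows that a false chain cannot carry a stress.

\begin{lemma}\label{key}
Let $\delta_c$ and $\omega_\ell$ be smooth functions on an open subset of $\Omega$ which satisfy Eqs.~(\ref{met}) and (\ref{stress}), and $\sum_\ell\omega_\ell\,{\rm d}(P'^2_\ell)=0$. Suppose that no $P'_\ell$ vanishes and that no two neighbours are parallel. Then, at each point in general position, $\delta_c=0$ in every chain on which some $\omega_\ell\ne0$.
\end{lemma}

\begin{proof}
We have $\sum_\ell\omega_\ell P'_\ell\cdot({\rm d}P_\ell+{\rm d}\delta_c)=0$. The terms with ${\rm d}\delta_c$ add up to $\sum_e\tau_e\cdot\sum_{c\in e}{\rm d}\delta_c$, which is zero by Eq.~(\ref{met}). The true chains vary independently, so $\sum_j\omega_jP'_j\cdot{\rm d}P_j=0$ on the phase space of each chain. Lagrange multipliers for the conditions (\ref{shell}) give
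\begin{equation}
\omega_jP'_j=\lambda_jP_j+\alpha_jp_j-\alpha_{j+1}p_{j+1},\qquad \alpha_0=\alpha_{n+1}=0 .
\label{lagrange}
\end{equation}
Summing over $j$ gives $\tau_e=\sum_j\lambda_jP_j$. We can also write Eq.~(\ref{lagrange}) as
\begin{equation}
\omega_j\,\delta=(\lambda_j-\omega_j+\alpha_j+\alpha_{j+1})P_j-\alpha_jP_{j-1}-\alpha_{j+1}P_{j+1}.
\label{three}
\end{equation}

Call a chain exceptional if $\delta\ne0$ and $J=\{j:\omega_j\ne0\}$ is not empty, and consider such a chain. For $j\notin J$, Eq.~(\ref{three}) and (a) give $\alpha_j=\alpha_{j+1}=\lambda_j=0$. A maximal run $u,\dots,v$ of consecutive elements of $J$ therefore has $\alpha_u=\alpha_{v+1}=0$. If $u=v$, then $\delta\propto P_u$. If $u<v$, then
\[
\delta\in\spn(P_u,P_{u+1})\cap\spn(P_{v-1},P_v).
\]
By (a), a nonzero vector cannot lie in the spans of two disjoint sets of at most two lines each. Hence $J$ is a single run of at most three lines. If it has three, $\delta=\beta P_{u+1}$.

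The $P'_j$ with $j\in J$ are linearly independent. For one or two lines this is assumed. For three lines, they have the same span as $p_{u+1}$, $p_{u+2}$ and $P'_{u+1}=(1+\beta)P_{u+1}\ne0$. It follows from Eq.~(\ref{stress}) that $\tau_e\ne0$, so the event uses the missing transverse momentum.

The transverse vector $\tau_e=\sum_{j\in J}\lambda_jP_j$ lies in the span of the true lines in $J$. By (b), $J$ has three lines, and the event has no second exceptional chain. Since $\tau_e\neq0$, every other chain of the event has some $\omega_\ell\ne0$, and so has $\delta=0$. Equation (\ref{met}) now reads $\beta P_{u+1,T}=0$. By (b), $\beta=0$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
Suppose that a set of samples of positive measure has a physical solution with a stress which is nonzero on a chain with $\delta_c\ne0$. By (S1), we may choose the solution and the stress smoothly on an open set. The stress sums to zero over each unknown mass, so $\sum_\ell\omega_\ell\,{\rm d}(P'^2_\ell)=0$. Neighbouring lines of a physical solution are not parallel, because $m'_i>m'_{i-1}+\mu_i$. This contradicts Lemma \ref{key}.

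For almost every sample, then, each stress of each physical solution is supported on chains with $P'=P$. It is therefore also a stress of the true solution. By Theorem \ref{count}, the stresses of the trial solution have dimension at least $|L|-R(L)$, and those of the true solution have exactly this dimension. The two spaces coincide. A redundant line has $\omega_\ell\ne0$ in some true stress, so its chain has $\delta_c=0$. This proves (i).

We have also shown that the Jacobian has its maximal rank $R(L)$ at every physical solution. These solutions thus form a manifold, of dimension $d-\rho(L)$ when $(*)$ holds. Its tangent vectors with $\dot y=0$ already have dimension at least $d-\rho(L)$, so the masses are constant on each connected component. Now (ii) follows from (S3).
\end{proof}

\begin{corollary}\label{plusone}
If $N$ events of one type satisfy $(*)$, then $N+1$ such events determine all masses uniquely, for almost every sample.
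\end{corollary}

\begin{proof}
Take a set $\Delta$ as in $(*)$ in the first $N$ events. For each unknown mass, the copy in the last event of its line in $\Delta$ can be dropped together with $\Delta$. It is therefore redundant.
\end{proof}

\subsection{Number of events for the SUSY processes}

For the processes in Table \ref{numbers}, lines can be dropped as long as a single chain keeps four lines. In a pair of chains the kept lines must satisfy $\min(4,a_1)+\min(4,a_2)\ge6$.

A single chain can thus lose any $n-3$ lines. Two identical chains can lose $2n-4$ lines in all, for example any $n-2$ from each. Condition $(*)$ holds when these allowances add up to $M$. If one is left over, some chain has a redundant line, and by symmetry every chain has one.

In the gluino--squark case, each event can lose three lines, two from the long chain and one from the short chain. Two events therefore leave one line to spare, which can be placed in either chain. In the last two cases each event can lose one arbitrary line.

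\begin{table}[tb]
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
process (steps) & $M$ & finitely many & unique\\
\hline
one chain $(n\ge4)$ & $n+1$ & $N(n-3)\ge n+1$ & $N(n-3)>n+1$\\
identical pair $(n\ge3)$ & $n+1$ & $N(2n-4)\ge n+1$ & $N(2n-4)>n+1$\\
\hline
$\tilde g$ $(4)$ & 5 & $N\ge5$ & $N\ge6$\\
$\tilde q\tilde q$ $(3,3)$ & 4 & $N\ge2$ & $N\ge3$\\
$\tilde g\tilde g$ $(4,4)$ & 5 & $N\ge2$ & $N\ge2$\\
$\tilde g\tilde q$ $(4,3)$ & 5 & $N\ge2$ & $N\ge2$\\
$\tilde q\tilde\chi^0_2$ $(3,2)$ & 4 & $N\ge4$ & $N\ge5$\\
$\tilde g$ via $\tilde b_1,\tilde b_2$ $(4)$ & 6 & $N\ge6,\ N_{1,2}\ge1$ & $N\ge7,\ N_{1,2}\ge2$\\
\hline
\end{tabular}
\end{center}
\caption{Numbers of events with known assignments. The third column is necessary and sufficient, and the fourth is sufficient. In a pair, the shorter chain shares its masses with the longer one, and the missing transverse momentum is used. In the last row $N=N_1+N_2$, where $N_i$ events contain $\tilde b_i$.}
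\label{numbers}
\end{table}

When every chain has a redundant line, the solution is also stable. Restrict the trial spectra to a compact physical set, and allow errors of size $\epsilon$ in the data and in the equations. By (a) and (b), a chain carrying a stress has at least two steps. Its $k'$ is then bounded, because $k'^2$ and $k'\cdot(p_1+p_2)$ are bounded and $p_1+p_2$ is timelike. As $\epsilon\to0$, the approximate solutions must converge to the unique exact one. That solution is isolated and the rank is constant near it, so the Jacobian is injective there. The mass errors are therefore $O(\epsilon)$, with a constant that depends on the sample.

\subsection{The case with unknown assignments and backgrounds}

We now allow the hypothesis to be wrong. A true event may contain any finite set of chains with any physical spectra. It may also contain unrelated visible particles, each of which adds its mass shell as a factor of $\Omega$. The type of event may change through the sample. This includes extra jets, leptons from different chains, and mixtures of $\tilde b_1$ and $\tilde b_2$. We test one of three hypotheses:
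\begin{enumerate}
\item[(A)] one chain with four steps, as in (\ref{gluino}), with $M=5$;
\item[(B)] two identical chains with three steps, with $M=4$;
\item[(C)] a chain with three steps and a chain with two steps, with $M\le7$.
\end{enumerate}
Hypotheses (B) and (C) use the missing transverse momentum. For them we assume, as R parity suggests, that each true event has at least two chains.

A spectrum \emph{fits} an event if some assignment of distinct visible particles to the steps gives a physical solution. The fit is \emph{genuine} if each fitted chain coincides, in its particles and line momenta, with consecutive steps of a true chain. Otherwise it is \emph{accidental}.

\begin{theorem}\label{comb}
For almost every sample, of any size, no spectrum fits accidentally more than five events under (A), two events under (B), or $M$ events under (C). A spectrum which fits more events than this is a true one, and all its fits are genuine.
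\end{theorem}

We first exclude exact duplicates.

\begin{lemma}\label{nodup}
For any fixed trial spectrum $m'$ and any type of true event, the events with an accidental fit have measure zero. Under (B), let $K$ be the sum of the true invisible momenta and put $W=k'_1+k'_2-K$. Among the events in which any four visible momenta are independent, those with a fit having $W\ne0$ have codimension at least two.
\end{lemma}

\begin{proof}[Proof for (A)]
Suppose the first statement fails. By (S1), one assignment gives an accidental fit on an open set. Let $q_1,\dots,q_4$ be the assigned momenta, and put $s_{ij}=2q_i\cdot q_j$. The five vectors $P'_i$ are linearly dependent, so $G_{m'}(s)\equiv\det(2P'_i\cdot P'_j)=0$, where
\[
2P'_i\cdot P'_j=m_i'^2+m_j'^2-(q_{i+1}+\dots+q_j)^2\qquad(0\le i\le j\le4).
\]
The entries with $j-i\le1$ are constant. The terms of degree five in $s$ therefore come only from the cycle $(0\,2\,4\,1\,3)$, the permutation $(0\,2\,4)(1\,3)$, and their inverses. They add up to
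\begin{equation}
2\,s_{12}s_{23}s_{34}\,\big[s_{14}s_{23}-(s_{12}+s_{13})(s_{24}+s_{34})\big].
\label{top}
\end{equation}
In particular $G_{m'}$ is not the zero polynomial. We proceed in three steps.

\emph{The four particles are consecutive in one true chain.} The map from $\Omega$ to the four mass shells cannot be a submersion, since the $s_{ij}$ would then fill an open set. At a point in general position there is thus a relation $\sum_aF_a\cdot{\rm d}q_a=0$ in which not every $F_a$ is proportional to $q_a$. The factors of $\Omega$ vary independently, so such a relation holds within one true chain.

Label the $F$'s by their positions in this chain, with $F_j=0$ for unassigned particles. The multipliers used in Eq.~(\ref{lagrange}) now give
\[
F_j-\alpha_jp_j=-\sum_{l<j}\lambda_lP_l=\sum_{l\ge j}\lambda_lP_l,\qquad \sum_l\lambda_lP_l=0,
\]
with $\lambda\ne0$. Let $u$ and $v$ be the lowest and highest indices with $\lambda_l\ne0$. By (a), $v\ge u+4$.

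If a particle $j\in\{u+1,u+2,u+3\}$ were unassigned, we would have a relation among $P_u,\dots,P_j$. By (a) it forces first $\alpha_j=0$ and then $\lambda_u=0$, which is impossible. In the same way the particles $v-2$, $v-1$ and $v$ are assigned. Only four particles are assigned, so $v=u+4$ and they are consecutive.

\emph{Their order is the true order or its reverse.} We restrict attention to the four true steps which emit these particles, with spectrum $m$. Let $G_m$ be the determinant in the true order, and put $g=\det(2q_i\cdot q_j)$. Since $G_{m'}$ vanishes on an open part of the phase space, it vanishes on the complex manifold $V$ of Lemma \ref{null}.

Take any complex $s$ with $G_m=0$ and $g\ne0$. Choose complex visible momenta with these invariants, and find $k$ from the four linear equations given by the differences of the mass shell conditions. The Schur complement formula gives $G_m=2(m_0^2-k^2)g$, so we obtain a point of $V$. Thus $gG_{m'}$ vanishes wherever $G_m$ does. By the Nullstellensatz, $G_m$ divides a power of $gG_{m'}$, and the same holds for the parts of highest degree.

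No $s_{ij}$ divides the bracket in (\ref{top}). Nor does any $s_{ij}$ divide the highest part of $g$, which contains $s_{12}^2s_{34}^2$ and $s_{13}^2s_{24}^2$. Comparing the factors $s_{ij}$ in (\ref{top}), we see that neighbours in the true order are neighbours in the assigned order.

\emph{The fit is genuine.} The $P'_j$ are smooth functions of the four visible momenta, and they have one linear dependence $\omega$. Their squares are constant. For the true order, Lemma \ref{key} gives $P'_j=P_j$, so the fit is genuine. For the reversed order, the lemma applies to the vectors $-P'_{4-j}$ and gives $P'_{4-j}=-P_j$, which has negative energy. Both cases contradict our supposition.
\end{proof}

\begin{proof}[Proof for (B) and (C)]
Define $W$ in the same way for (C). We work on the Lorentz invariant set $\Omega^\circ$ of full measure in which any four visible momenta are independent. Fix an assignment. The mass shell conditions leave at most two values of $k'$ in a chain with three steps, and at most a circle in a chain with two steps. The values which they allow for $W$ form a set $\Gamma$, which is finite for (B) and of dimension at most one for (C).

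The missing transverse momentum requires $W_T=0$. A Lorentz transformation $\Lambda$ of the whole event takes $\Gamma$ to $\Lambda\Gamma$. For any $W\ne0$, the condition $(\Lambda W)_T=0$ has codimension two in the Lorentz group. By (S2), the events with a fit having $W\ne0$ have codimension at least two for (B), and at least one for (C).

It remains to show that fits with $W=0$ on an open set are genuine. Here $k'_2=K-k'_1$, so the mass shell conditions fix $k'_1\cdot q$ for every assigned particle $q$. Four of these equations express $k'_1$ as a rational function which is regular on $\Omega^\circ$. By analyticity all the conditions then hold throughout $\Omega^\circ$. The solutions are real, and they have positive energy because $k'^2>0$ and $k'\cdot q_1>0$ in each chain.

The visible invariant mass of each fitted chain is therefore bounded on $\Omega^\circ$. Unrelated particles, and particles of different true chains, can be given arbitrarily large relative boosts. Hence the two fitted chains take all their particles from true chains $C_1$ and $C_2$, respectively.

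Suppose there were a true chain other than these. Lorentz transformations of that chain alone would move $K$ over a set of dimension three, while $k'_1+k'_2$ stays in a set of dimension at most one. So there is no other chain. As there are at least two true chains, $C_1\ne C_2$ and
\[
k'_1-k_{C_1}=k_{C_2}-k'_2 .
\]
Let the first fitted chain have three steps, and apply a small Lorentz transformation to $C_1$ alone. The left side has at most two possible values, so by continuity it transforms as a vector. Unless it is zero, it moves over a set of dimension three. The right side stays in a set of dimension at most one. Both sides therefore vanish.

Finally, suppose that the first $i$ particles of a fitted chain are the true ones, so that $P'_i=P_i$. The next particle is some $p_j$ with $j>i$, and $P_i\cdot p_j$ must be constant. This momentum moves on a sphere in the rest frame of $P_{j-1}$. The product is constant only if $P_i$ is parallel to $P_{j-1}$, that is, if $j=i+1$. By induction the fit is genuine.
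\end{proof}

\begin{proof}[Proof of Theorem \ref{comb}]
Consider a spectrum together with $N$ events which it fits accidentally. By Lemma \ref{nodup} and (S2), the set of these has dimension at most $M+\dim\Omega-N$, where $\Omega$ is the phase space of the $N$ events. For $N=M+1$ its projection to $\Omega$ has measure zero. This proves the bounds for (A) and (C).

For (B), the same count excludes three accidental fits with $W\ne0$, because $3\times2>4$. Now consider a fit with $W=0$, in which the two chains contain the particles $q_j$ and $\bar q_j$. Equality of the masses in the two chains gives four linear equations for $k'_1$. Their coefficient vectors have the same span as $K$ and the three sums $q_j+\bar q_j$.

These four vectors are independent almost everywhere. To see this, choose all true invisible momenta first, and then the visible momenta one at a time. When the second member of a sum is chosen, the sum moves on a set whose affine span contains a spacelike hyperplane. It can thus avoid any proper subspace containing the timelike vector $K$.

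Almost every event therefore has only finitely many spectra which fit it with $W=0$. By Lemma \ref{nodup} and Fubini's theorem, none of them fits another event accidentally. This proves the bound for (B).

A spectrum which exceeds the bound has a genuine fit, so it is one of the finitely many true spectra of the sample. By Lemma \ref{nodup}, it has no accidental fit.
\end{proof}

For the cascade (\ref{gluino}), the spectra which fit at least six events are thus exactly the true spectra which occur in at least six events. If $\tilde b_1$ and $\tilde b_2$ each occur this often, both are found, and their events and assignments are identified. No input for the lighter masses is needed. For exact squark pair data with at least three events, the fit function of Ref.~\cite{Webber} has no physical zero other than the true spectrum.

\subsection{The case with five events}

The sixth event cannot be avoided, even when the assignments are known.

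\begin{proposition}\label{sharp}
For every physical spectrum of a chain with four steps, there is a nonempty open set of samples of five events which have a second physical spectrum.
\end{proposition}

\begin{proof}
Take lines $P'_0,\dots,P'_3$ with the true masses $m_0,\dots,m_3$. Let $\nu$ be the normal to $p_1,p_2,p_3$ with $\nu^2=-1$, and let $h=\nu\cdot P'_j$, which is the same for all $j\le3$. The mirror images $P_j=P'_j+2h\nu$ have the same masses and positive energy. If $p_4$ satisfies
\begin{equation}
(P'_3+p_4)^2=m_4'^2,\qquad 4h\,\nu\cdot p_4=m_4^2-m_4'^2,
\label{mirror}
\end{equation}
then $(P_3+p_4)^2=m_4^2$. The event is then a true event which also fits $m'=(m_0,\dots,m_3,m'_4)$.

Configurations in $2+1$ dimensions have $h=0$, and there the plane $\nu\cdot p_4=0$ cuts the sphere of $p_4$ in a great circle. Choose $|h|$ small but nonzero, and then $m'_4\ne m_4$ close to $m_4$. On an open set $O$ of lower lines, Eq.~(\ref{mirror}) still leaves $p_4$ free on a circle.

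Each such event gives one linearized relation $\sum_j\omega_j\dot y_j=0$ at $m'$, where $\sum_j\omega_jP'_j=0$. We claim that these $\omega$ span $\mathbb R^5$. Suppose that $w$ is orthogonal to all of them. Then $w_j=x\cdot P'_j$ for a vector $x$ determined by the four lower lines. Since $x\cdot p_4=w_4-w_3$ is constant on the circle, $x=\alpha P'_3+\beta\nu$. Hence
\[
w_j=\alpha\,P'_3\cdot P'_j+\beta h\qquad(j\le3).
\]
The difference $w_3-w_2=\alpha P'_3\cdot p_3$ shows that $\alpha$ is constant on $O$. Since $P'_3\cdot P'_1$ is not constant, $w_1-w_2$ then shows that $\alpha=0$. So $w_0=\dots=w_3=\beta h$, and
\[
w_4-w_3=w_0\,\frac{m_4^2-m_4'^2}{4h^2}.
\]
The rational function $h^2$ is not constant on $O$, so $w=0$.

Choose five of these events with independent $\omega$. The Jacobian of the 25 conditions in the 25 unknowns is invertible at the false solution. By the implicit function theorem, that solution persists for all nearby true samples.
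\end{proof}

\subsection{More challenges}

Our results concern exact kinematics. The stability statement of Section 3.2 gives no numerical precision. We have not addressed the bias from $b$ jet smearing found in \cite{Nojiri}, or the separation of $\tilde b_2$ at realistic resolution.

The proof of Lemma \ref{null} needs each decay to have only one daughter leading to an invisible particle. Cascades with additional neutrinos are therefore not covered. Since the $\mu_i$ may differ from chain to chain, Theorems \ref{count} and \ref{unique} do cover a visible system of measured mass, such as the lepton pair of a three body decay. One applies them at fixed values of that mass.

We have not proved that redundancy is necessary for uniqueness in general. Corollary \ref{plusone} shows that, for events of one type, it costs at most one event more than the minimum. For squark pairs, the ambiguity of two events is known from simulation \cite{CEGHM}, and we have not proved it for every spectrum.

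\section{Discussion}

We have determined when the mass relation method works for an arbitrary sample of decay chains. The masses are fixed up to finitely many choices exactly when one mass shell condition for each unknown mass can be dropped without lowering the rank (\ref{rho}). One further redundant condition in a chain removes all its false physical solutions. Neither statement has exceptional spectra, and neither depends on the spins or on the production mechanism.

For the gluino cascade, five events give finitely many spectra and can be ambiguous, while six determine all five masses. Three events suffice for squark pairs. These two numbers remain valid with unknown assignments, with backgrounds, and with several spectra in the same sample. The ambiguities which survive in a realistic analysis of these processes are therefore not exact degeneracies of the mass relations. The next task is to bound them quantitatively in terms of the widths and the detector resolution.

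\end{document}
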